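\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\C[\![\hbar]\!]}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\hY}{Y_\hbar\g}
\newcommand{\DY}{\mathrm{D}Y_\hbar\g}
\newcommand{\Yv}{Y^{\vee}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ser}{[\![z^{-1}]\!]}
\newcommand{\lau}{(\!(z^{-1})\!)}

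\title[The Yangian double as a quantum double]
{The Yangian double as a restricted quantum double: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. Wendlandt proved that the
Yangian double $\DY$ is the restricted quantum double of the Yangian, as
predicted by Khoroshkin and Tolstoy, and that its canonical element
recovers Drinfeld's universal $R$-matrix $\R(z)$. We give a short proof
of this theorem. It rests on one matrix coefficient of $\R(z)$, which is
read off from the intertwining equation, and on a dimension count. It
uses neither the Gauss decomposition of $\R(z)$ nor any prior description
of the dual Yangian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be a finite-dimensional complex simple Lie algebra, and let
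$\hY$ be its Yangian over $\K$. If the loop index in Drinfeld's
presentation of $\hY$ is allowed to run over $\Z$, the result is the
Yangian double $\DY$. Khoroshkin and Tolstoy conjectured in
\cite[\S2]{KT} that this algebra is the quantum double of the Yangian.
Wendlandt proved the conjecture over $\K$ in \cite{W2}, using the formal
shift operator
\[
\Phi_z:\DY\hookrightarrow \hY[\![z^{\pm1}]\!]
\]
of \cite{W1} and the explicit construction of Drinfeld's $R$-matrix
$\R(z)$ in \cite{GTLW}. The purpose of this article is to simplify that
proof.

\subsection{Main results}
We prove the main theorem of \cite{W2}, which reads as follows.

\begin{theoremintro}\label{T:main}
The algebra $\DY$ carries exactly one $\Z$-graded topological Hopf
structure over $\K$ that $\Phi_z$ intertwines with the Hopf structure of
$\hY$. For this structure:
\begin{enumerate}[font=\upshape]
\item\label{main:1} $\DY$ and the restricted quantum double of $\hY$ are
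isomorphic $\Z$-graded Hopf algebras.
\item\label{main:2} The resulting universal $R$-matrix $\bR$ of $\DY$
satisfies
\[
(\Phi_w\otimes\Phi_z)(\bR)=\R(w-z)\in \hY^{\otimes2}[w]\ser .
\]
\end{enumerate}
\end{theoremintro}

This is the content of Theorems \ref{T:double} and \ref{T:R}. The two
refinements obtained in \cite{W2}, on the semiclassical limit of $\DY$
and on the factors of $\bR$, follow as Corollaries \ref{C:quant} and
\ref{C:Gauss}.

As in \cite{W2}, we consider the homomorphism
\[
\rho:\Yv\to \hY\ser,\qquad f\mapsto (f\otimes\id)\R(-z),
\]
defined on the dual Yangian $\Yv$. The difficulty is to show that $\rho$
takes values in $\Phi_z(\DY)$, and that it identifies $\Yv$ with a
deformation of $U(t^{-1}\g[t^{-1}])$ inside $\DY$. We do both at once, in
three steps.
\begin{enumerate}[label=(\alph*)]
\item The intertwining equation for one element of the Yangian yields a
functional $f$ with $\rho(f)=\Phi_z(x^+_{i,-1})$.
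\item Both $\rho$ and $\Phi_z$ are $\g$-equivariant algebra maps, and
$x_i^+t^{-1}$ generates $U(t^{-1}\g[t^{-1}])$ under products and the
action of $\g$. So every element of this enveloping algebra has a lift
$a\in\DY$ with $\Phi_z(a)\in\rho(\Yv)$.
\item An elementary upper bound on the graded dimension of $\Yv$ shows
that the functionals found in (b) exhaust $\Yv$.
\end{enumerate}

\subsection{Motivation}
The proof in \cite{W2} first determines the structure of $\Yv$. This
takes a Poincar\'e--Birkhoff--Witt (PBW) theorem and a triangular
decomposition for the Drinfeld--Gavarini subalgebra, an identification of
$\Yv/\hbar\Yv$ through its primitive elements, and a system of generators
built with a Chevalley involution \cite[\S\S5--6]{W2}. The Gauss
decomposition $\R=\R^+\R^0\R^-$ and the formulas for its factors are then
used both to define $\rho$ and to evaluate it. The Hopf structure is
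obtained through an isomorphism between completions of $\DY$ and $\hY$,
and is finally compared with a double cross product
\cite[\S\S7--8]{W2}.

None of these ingredients is needed below. The structure of $\Yv$ is an
output of the argument, and so is the existence of the restricted quantum
double. In particular, Theorem \ref{T:main} follows from the identities
that Drinfeld stated for $\R(z)$, however that series is constructed.

\subsection{Remarks}
We assume three earlier results, which supply the objects named in
Theorem \ref{T:main}: the basic structure of the Yangian (Proposition
\ref{P:Y}), the existence of $\R(z)$ (Theorem \ref{T:Dr}), and the
existence of $\Phi_z$ together with the flatness of $\DY$ (Theorem
\ref{T:Phi}). No result of \cite{W2} is assumed.

The plan of comparing $\rho$ with $\Phi_z$ is Wendlandt's. The formal
properties of $\rho$ adapt well-known facts on quasitriangular Hopf
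algebras; see Radford \cite{Ra}. Etingof and Kazhdan had already applied
$\R(z)$ to the dual Yangian in \cite[\S3]{EK3}. The recursion in step (a)
is the simplest case of the one that defines $\R^-(z)$ in
\cite[\S4]{GTLW}, here applied directly to $\R(z)$, and its outcome is a
special case of a formula in \cite[\S7.1]{W2}. The bound in step (c) is
the easy half of the PBW theorem of Gavarini \cite{Ga1} and
Tsymbaliuk--Weekes \cite[App.~A]{FT}. Other borrowed arguments are
credited where they occur. For related results, see Nazarov \cite{Na} on
the $R$-matrix presentation for $\mathfrak{gl}_N$, and Abedin--Niu
\cite{AN} on cotangent Lie algebras.

\subsection{Outline}
Sections \ref{S:Y} and \ref{S:DY} fix notation and state the results we
assume. Section \ref{S:dual} defines $\Yv$ and bounds its size. Steps
(a)--(c) are carried out in Section \ref{S:embed}, and Theorem
\ref{T:main} is deduced in Sections \ref{S:double} and \ref{S:R}.
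Appendix \ref{S:app} passes from $\hbar=1$ to formal $\hbar$ in
Drinfeld's theorem.

\section{The Yangian}\label{S:Y}

\subsection{Graded topological modules}
We write $\N=\{0,1,2,\dots\}$, give $\hbar,z,w$ degree $1$, and denote
reduction modulo $\hbar$ by a bar. A torsion-free $\N$-graded
$\C[\hbar]$-module has a homogeneous basis.

A $\K$-module is \emph{topologically free} if it has the form
$V[\![\hbar]\!]$ for a vector space $V$. It is \emph{graded} if $V$ is
$\Z$-graded, and its part of degree $k$ is then
$\prod_{n\geq0}\hbar^nV_{k-n}$. Tensor products of such modules are
completed $\hbar$-adically, also in the definition of a Hopf algebra. A
\emph{topological basis} is a lift of a basis of $V$. A $\K$-linear map
between topologically free modules may be prescribed freely on a
topological basis, and it is injective (resp.\ bijective) whenever its
reduction is.

\subsection{The Yangian}
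Fix an invariant form on $\g$ for which short roots have square length
$2$, and let $\Omega\in\g\otimes\g$ be its Casimir tensor. Let
$\{\alpha_i\}_{i\in\mathbf I}$ be the simple roots, and put
$d_{ij}=(\alpha_i,\alpha_j)/2$ and $d_i=d_{ii}$. For each positive root
$\alpha$, choose $x_\alpha^\pm\in\g_{\pm\alpha}$ with
$(x^+_\alpha,x^-_\alpha)=1$. Set $x_i^\pm=x_{\alpha_i}^\pm$,
$h_i=[x_i^+,x_i^-]$ and
\[
\mft=\g[t^{\pm1}],\qquad \mft_+=\g[t],\qquad \mft_-=t^{-1}\g[t^{-1}],
\qquad \deg t=1 .
\]

\begin{definition}\label{D:Y}
The Yangian $Y$ is the $\N$-graded $\C[\hbar]$-algebra with generators
$x_{ir}^\pm,h_{ir}$ of degree $r$, for $i\in\mathbf I$ and $r\in\N$, and
relations
\begin{gather*}
[h_{ir},h_{js}]=0,\qquad [h_{i0},x_{js}^\pm]=\pm2d_{ij}x_{js}^\pm,\qquad
[x_{ir}^+,x_{js}^-]=\delta_{ij}h_{i,r+s},\\
[h_{i,r+1},x_{js}^\pm]-[h_{ir},x_{j,s+1}^\pm]
=\pm\hbar d_{ij}(h_{ir}x_{js}^\pm+x_{js}^\pm h_{ir}),\\
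[x^\pm_{i,r+1},x_{js}^\pm]-[x^\pm_{ir},x_{j,s+1}^\pm]
=\pm\hbar d_{ij}(x^\pm_{ir}x_{js}^\pm+x_{js}^\pm x^\pm_{ir}),\\
\sum_{\pi\in S_m}[x^\pm_{i,r_{\pi(1)}},[\,\cdots,
[x^\pm_{i,r_{\pi(m)}},x^\pm_{js}]\cdots]]=0
\qquad(i\neq j,\ m=1-2d_{ij}/d_i).
\end{gather*}
Its $\hbar$-adic completion is denoted $\hY$.
\end{definition}

Let $Y^\pm$ and $Y^0$ be the subalgebras generated by the $x^\pm_{ir}$
and by the $h_{ir}$, and put
\[
T_i=h_{i1}-\tfrac{\hbar}{2}h_{i0}^2,\qquad
r_i=-\sum_{\alpha>0}\alpha(h_i)\,x_\alpha^-\otimes x_\alpha^+ .
\]
The following facts are standard \cite{Dr1,Dr3,Le,GNW}.

\begin{proposition}\label{P:Y}\leavevmode
\begin{enumerate}[font=\upshape]
\item $Y$ is free over $\C[\hbar]$, and $Y/\hbar Y\cong U(\mft_+)$ via
$x^\pm_{ir}\mapsto x_i^\pm t^r$, $h_{ir}\mapsto h_it^r$. In particular,
$Y_0=U(\g)$. Multiplication $Y^+\otimes Y^0\otimes Y^-\to Y$ is
bijective.
\item One has $[T_i,x_{jr}^\pm]=\pm2d_{ij}x^\pm_{j,r+1}$. Hence $\g$ and
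the $T_i$ generate $Y$.
\item $Y$ is a graded Hopf algebra deforming $U(\mft_+)$, with bijective
antipode $S$. The counit $\eps$ kills all $x^\pm_{ir}$ and $h_{ir}$, the
elements of $\g$ are primitive, and
\[
\Delta(T_i)=T_i\otimes1+1\otimes T_i+\hbar r_i .
\]
\item The additive group $\C$ acts on $Y$ by Hopf automorphisms $\tau_c$,
where
\[
\tau_c(y_{ir})=\sum_{k\geq0}\binom rk c^{r-k}y_{ik}
\qquad(y=x^\pm,h).
\]
\end{enumerate}
\end{proposition}

Replacing $c$ by a variable gives $\tau_z:Y\to Y[z]$. This map fixes
$\g$, and $\tau_z(T_i)=T_i+zh_i$.

\subsection{Drinfeld's \texorpdfstring{$R$}{R}-matrix}
The universal $R$-matrix of $Y$ is a series
\begin{equation}\label{E:deg}
\R(z)=1+\sum_{k\geq1}\R_kz^{-k},\qquad
\R_k\in\hbar Y^{\otimes2},\quad\deg\R_k=k,
\end{equation}
which satisfies, for all $x\in Y$,
\begin{gather}
(\tau_z\otimes\id)\Delta^{\op}(x)\cdot\R(z)
=\R(z)\cdot(\tau_z\otimes\id)\Delta(x),\label{E:int}\\
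(\Delta\otimes\id)\R(z)=\R_{13}(z)\R_{23}(z),\qquad
(\id\otimes\Delta)\R(z)=\R_{13}(z)\R_{12}(z),\label{E:cab}\\
(\tau_w\otimes\id)\R(z)=\R(z+w).\label{E:trans}
\end{gather}
Appendix \ref{S:app} recalls Drinfeld's theorem and derives this form of
it.

Write $\R=\R(z)$. Applying the counit axiom to \eqref{E:cab} gives
$(\eps\otimes\id)\R=1=(\id\otimes\eps)\R$. The antipode axiom, applied to
the first identity of \eqref{E:cab} and to the inverse of the second,
gives $(S\otimes\id)\R=\R^{-1}$ and $(\id\otimes S)(\R^{-1})=\R$. Hence
\begin{equation}\label{E:SS}
(\id\otimes S)\R=(S^{-1}\otimes\id)\R .
\end{equation}
For $x\in\g$ and for $x=T_i$, equation \eqref{E:int} becomes
\begin{gather}
[x\otimes1+1\otimes x,\R]=0,\label{E:ginv}\\
[zh_i\otimes1+T_i\otimes1+1\otimes T_i,\R]
=\hbar(\R\, r_i-r_i^{21}\R).\label{E:T}
\end{gather}

\section{The Yangian double}\label{S:DY}

\subsection{The formal shift operator}
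The \emph{Yangian double} $\DY$ is the $\hbar$-adic completion of the
algebra presented as in Definition \ref{D:Y}, with all loop indices in
$\Z$. Let $\imath:\hY\to\DY$ be the natural homomorphism. For $n\in\N$,
set
\[
L_n=\varprojlim_m\,(Y^{\otimes n}/\hbar^mY^{\otimes n})\lau
\subset\hY^{\otimes n}[\![z^{\pm1}]\!].
\]
This is a topologically free algebra with reduction
$U(\mft_+)^{\otimes n}\lau$. It contains $Y^{\otimes n}\lau$ and
$\hY^{\otimes n}\ser$. The target of $\Phi_z$ in \cite{W1,W2} is the
closed subalgebra of $L_1$ spanned by the homogeneous elements of
$Y\lau$, so nothing is lost by working in $L_1$.

\begin{theorem}[{\cite[Thms.~4.3 and 6.2]{W1}}]\label{T:Phi}
The algebra $\DY$ is graded and topologically free, and
$\DY/\hbar\DY\cong U(\mft)$ via $x^\pm_{ir}\mapsto x_i^\pm t^r$,
$h_{ir}\mapsto h_it^r$. There is a $\K$-algebra homomorphism
$\Phi_z:\DY\to L_1$ with
\[
\Phi_z(y_{ir})=\sum_{k\geq0}\binom rk z^{r-k}y_{ik}
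\qquad(y=x^\pm,h;\ r\in\Z).
\]
In particular, $\Phi_z\circ\imath=\tau_z$.
\end{theorem}

Define an algebra homomorphism $\Phi_z^{(2)}:\DY^{\otimes2}\to L_2$ by
\[
\Phi_z^{(2)}(a\otimes b)=(\Phi_z(a)\otimes1)(1\otimes\Phi_z(b)).
\]
As in \cite[\S7.2]{W2}, we say that $\Phi_z$ \emph{intertwines} a Hopf
structure $(\dot\Delta,\dot\eps,\dot S)$ on $\DY$ with that of $\hY$ if
\begin{equation}\label{E:intertwine}
\Phi_z^{(2)}\circ\dot\Delta=\Delta\circ\Phi_z,\qquad
\dot\eps=\eps\circ\Phi_z,\qquad
\Phi_z\circ\dot S=S\circ\Phi_z,
\end{equation}
where $\Delta,\eps,S$ act on series coefficientwise.

\subsection{Injectivity}
For $\Phi_z$, the next lemma is contained in \cite[Thm.~6.2]{W1}.

\begin{lemma}\label{L:inj}
The maps $\Phi_z$ and $\Phi_z^{(2)}$ are injective, and so are their
reductions.
\end{lemma}

\begin{proof}
It suffices to treat the reductions. For $\mfa=\g$ and $\mfa=\g\oplus\g$
respectively, they are the algebra maps
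\[
U(\mfa[t^{\pm1}])\to U(\mfa[t])\lau,\qquad
p(t)\mapsto p(t+z)\quad(p\in\mfa[t^{\pm1}]).
\]
After projecting to $U(\mfa[t]/t^N\mfa[t])$, all values are Laurent
polynomials in $z$, and we may set $z=1$. The resulting map is
$U(\gamma_N)$, where $\gamma_N$ is a Lie algebra map with kernel
$(t-1)^N\mfa[t^{\pm1}]$. A nonzero $u\in U(\mfa[t^{\pm1}])$ is a
combination of ordered monomials in finitely many linearly independent
elements of $\mfa[t^{\pm1}]$. For large $N$, their images under
$\gamma_N$ are still independent. Then $U(\gamma_N)(u)\neq0$ by the PBW
theorem.
\end{proof}

\section{The dual Yangian}\label{S:dual}

\subsection{The Drinfeld--Gavarini subalgebra}
In a Hopf algebra, let $\Delta^n$ be the iterated coproduct with $n$
tensor factors, so that $\Delta^0=\eps$ and $\Delta^1=\id$. Put
$\delta_n=(\id-\eps)^{\otimes n}\Delta^n$. Coassociativity gives
$(\delta_m\otimes\delta_n)\Delta=\delta_{m+n}$. Following
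\cite[\S7]{Dr2}, define
\[
Y'=\{x\in Y:\ \delta_n(x)\in\hbar^nY^{\otimes n}
\text{ for all }n\in\N\}.
\]
This is a graded submodule of $Y$, so it has a homogeneous
$\C[\hbar]$-basis $\{y_b\}$, which we fix. If $F$ is a free
$\C[\hbar]$-module and $u\in Y\otimes F$, then expanding in a basis of
$F$ shows that
\begin{equation}\label{E:crit}
u\in Y'\otimes F\iff
\hbar^m\text{ divides }(\delta_m\otimes\id)(u)\text{ for all }m\in\N .
\end{equation}
The next lemma is known in greater generality \cite{KaT,Ga2}. We include
a direct proof, in which the argument for products is that of \cite{KaT}.

\begin{lemma}\label{L:Hopf}
$Y'$ is a Hopf subalgebra of $Y$ stable under $S^{-1}$ and
$\operatorname{ad}\g$. For each $x\in Y$, one has $\hbar^Nx\in Y'$ for
some $N$.
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,n\}$, let $\delta_I(x)\in Y^{\otimes n}$ be
$\delta_{|I|}(x)$ placed in the factors indexed by $I$. Then
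$\Delta^n(x)=\sum_I\delta_I(x)$. As $\ker\eps$ is an ideal, this gives
\[
\delta_n(xy)=\sum_{I\cup J=\{1,\dots,n\}}\delta_I(x)\delta_J(y).
\]
So $Y'$ is a subalgebra. It contains $\hbar\g$. It also contains
$\hbar T_i$, since $\delta_2(T_i)=\hbar r_i$ and $\delta_n(T_i)=0$ for
$n>2$. This proves the last assertion. Stability under
$\operatorname{ad}\g$ and $S^{\pm1}$ holds because $\delta_n$ is
$\g$-equivariant, and commutes with $S^{\pm1}$ up to reversing the
factors.

Now let $x\in Y'$. For $n\in\N$, the element
\[
v_n=\hbar^{-n}(\id\otimes\delta_n)\Delta(x)
=\hbar^{-n}\bigl(\delta_{n+1}(x)+1\otimes\delta_n(x)\bigr)
\]
lies in $Y\otimes Y^{\otimes n}$, and $\hbar^m$ divides
$(\delta_m\otimes\id)(v_n)=\hbar^{-n}\delta_{m+n}(x)$. So
$v_n\in Y'\otimes Y^{\otimes n}$ by \eqref{E:crit}. In particular,
$\Delta(x)=v_0\otimes1+\hbar v_1$ can be written as
$\sum_by_b\otimes u_b$ with $u_b\in Y$. Comparing coefficients of $y_b$
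in $\sum_by_b\otimes\delta_n(u_b)=\hbar^nv_n$ shows that $u_b\in Y'$.
\end{proof}

\begin{lemma}\label{L:bound}
For each $k\in\N$,
\[
\#\{b:\deg y_b\leq k\}\leq\sum_{j=0}^k\dim U(\mft_-)_{-j}<\infty .
\]
\end{lemma}

\begin{proof}
Let $F_\bullet$ be the PBW filtration of $U(\mft_+)$. If
$u\in F_m\setminus F_{m-1}$, then $\delta_m(u)$ is the symmetrization of
the symbol of $u$, which is nonzero. Also,
$\delta_{m+1}=(\delta_2\otimes\id^{\otimes(m-1)})\delta_m$ for $m\geq1$.
Therefore $\delta_{n+1}(u)=0$ implies $u\in F_n$; compare
\cite[Lem.~4.12]{EK1} and \cite[Lem.~3.3]{Ga1}.

The number to be bounded is $\dim_\C Y'_k$. Filter $Y'_k$ by the
subspaces $Y'_k\cap\hbar^nY$, which vanish for $n>k$. If
$\hbar^ny\in Y'$, then $\delta_{n+1}(\bar y)=0$. So
$\hbar^ny\mapsto\bar y$ embeds the $n$-th quotient of the filtration in
$F_n\cap U(\mft_+)_{k-n}$, and
\[
\dim Y'_k\leq\sum_{n=0}^k\dim\bigl(F_n\cap U(\mft_+)_{k-n}\bigr).
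\]
Consider PBW monomials in the elements $xt^r$, with $x$ in a basis of
$\g$ and $r\in\N$. The sum on the right counts those whose length plus
degree is at most $k$. Replacing each factor $xt^r$ by $xt^{-r-1}$
matches them with the PBW monomials of $U(\mft_-)$ of degree at least
$-k$. These are finite in number.
\end{proof}

\subsection{The restricted dual}\label{SS:dual}
Let $y^b:Y'\to\C[\hbar]$ be the functionals dual to the $y_b$, so that
$\deg y^b=-\deg y_b$. The \emph{restricted dual} of $Y'$ is the
$\hbar$-adic completion of the span of the homogeneous $\C[\hbar]$-linear
maps $Y'\to\C[\hbar]$. Concretely, it consists of the $\C[\hbar]$-linear
maps $f:Y'\to\K$ with $f(y_b)\to0$ as $\deg y_b\to\infty$. It is graded
and topologically free, with topological basis $\{y^b\}$.

Transposes of homogeneous maps preserve restricted duals. Each degree
contains finitely many $y_b$, so the restricted dual of $Y'\otimes Y'$ is
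the tensor square of that of $Y'$. We may therefore dualize the Hopf
structure of $Y'$.

\begin{definition}
The \emph{dual Yangian} $\Yv$ is the restricted dual of $Y'$, taken with
the opposite coproduct. Its unit is $\eps|_{Y'}$, and
\begin{gather*}
(fg)(x)=(f\otimes g)\Delta(x),\qquad \Delta(f)(x\otimes y)=f(yx),\\
\eps(f)=f(1),\qquad S(f)=f\circ S^{-1}.
\end{gather*}
An element $x\in\g$ acts on $\Yv$ by $(x\cdot f)(y)=f([y,x])$.
\end{definition}

This is the graded Hopf algebra used in \cite[\S7.1]{W2}.

\section{Embedding the dual Yangian in
\texorpdfstring{$\DY$}{the Yangian double}}\label{S:embed}

\subsection{The morphism \texorpdfstring{$\rho$}{rho}}
We begin with a familiar consequence of the cabling identities; compare
\cite{EH}. Iterating \eqref{E:cab} and using $(\eps\otimes\id)\R=1$, we
find
\[
(\delta_n\otimes\id)\R=(\R_{1,n+1}-1)\cdots(\R_{n,n+1}-1).
\]
By \eqref{E:deg}, this is divisible by $\hbar^n$. Hence every $\R_k$ lies
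in $Y'\otimes Y$, by \eqref{E:crit}. Since $\deg\R_k=k$, we can write
\begin{equation}\label{E:P}
P:=\R(-z)=\sum_by_b\otimes P_b,\qquad P_b\in z^{-\deg y_b}\,Y\ser,
\end{equation}
with $P_b$ homogeneous of degree $-\deg y_b$. Define a $\K$-linear map
\[
\rho:\Yv\to\hY\ser\subset L_1,\qquad
\rho(f)=(f\otimes\id)P=\sum_bf(y_b)P_b .
\]
Let $\rho^{(2)}:\Yv\otimes\Yv\to L_2$ send $f\otimes g$ to
$(\rho(f)\otimes1)(1\otimes\rho(g))$. From now on we use Sweedler
notation without summation signs. For $a,c\in Y'$, we write
$f(a\,?\,c)\in\Yv$ for the functional $y\mapsto f(ayc)$.

\begin{lemma}\label{L:rho}
The map $\rho$ is a $\g$-equivariant algebra homomorphism, and
\begin{equation}\label{E:rhoHopf}
\rho^{(2)}\circ\Delta=\Delta\circ\rho,\qquad
\eps=\eps\circ\rho,\qquad \rho\circ S=S\circ\rho .
\end{equation}
Moreover, for all $x\in Y'$ and $f\in\Yv$,
\begin{equation}\label{E:rhocross}
\tau_z(x)\,\rho(f)
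=\rho\bigl(f(S^{-1}(x_3)\,?\,x_1)\bigr)\,\tau_z(x_2).
\end{equation}
\end{lemma}

\begin{proof}
The first identity of \eqref{E:cab} gives $\rho(fg)=\rho(f)\rho(g)$. The
second gives
\[
\Delta(\rho(f))=\sum_{b,c}f(y_cy_b)\,P_b\otimes P_c=\rho^{(2)}(\Delta(f)).
\]
The unit and counit are preserved because
$(\eps\otimes\id)P=1=(\id\otimes\eps)P$. Applying $f\otimes\id$ to
\eqref{E:SS} and \eqref{E:ginv} gives $S(\rho(f))=\rho(S(f))$ and
$[x,\rho(f)]=\rho(x\cdot f)$ for $x\in\g$.

Next, $(\id\otimes\tau_z)\Delta(x)=(\tau_{-z}\otimes\id)\Delta(\tau_z(x))$,
and likewise for $\Delta^{\op}$. So \eqref{E:int} implies
$P\,(x_1\otimes\tau_z(x_2))=(x_2\otimes\tau_z(x_1))\,P$. Therefore
\[
(S^{-1}(x_3)\otimes1)\,P\,(x_1\otimes\tau_z(x_2))
=(S^{-1}(x_3)x_2\otimes\tau_z(x_1))\,P=(1\otimes\tau_z(x))\,P .
\]
For $x\in Y'$ this is an identity in $(Y'\otimes Y)\lau$. Applying
$f\otimes\id$ to it gives \eqref{E:rhocross}.
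\end{proof}

\subsection{One matrix coefficient}
Fix any $i\in\mathbf I$.

\begin{lemma}\label{L:key}
There is $f\in\Yv$ of degree $-1$ such that $\rho(f)=\Phi_z(x^+_{i,-1})$.
\end{lemma}

\begin{proof}
The weight space of $Y^-$ of weight $-\alpha_i$ has $\C[\hbar]$-basis
$\{x_{in}^-\}_{n\in\N}$. Let $\varphi^-:Y^-\to\C[\hbar]$ be the
coefficient of $x_{i0}^-$ on this weight space, and zero on the others.
Using the triangular decomposition, define $\varphi:Y\to\C[\hbar]$ by
\[
\varphi(y^+y^0y^-)=\eps(y^+)\,\eps(y^0)\,\varphi^-(y^-)
\qquad(y^\pm\in Y^\pm,\ y^0\in Y^0).
\]
Then $\varphi$ has degree $0$ and $\varphi(1)=0$. For all $y\in Y$ and
$\alpha>0$,
\begin{align*}
\varphi([h_i,y])&=-2d_i\,\varphi(y),&\varphi(x_\alpha^+y)&=0,\\
\varphi(yx_\alpha^-)&=\delta_{\alpha,\alpha_i}\,\eps(y),&
\varphi([T_i,y])&=0 .
\end{align*}
The first three identities follow from the definition by comparing
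weights. For the last, note that the derivation $\operatorname{ad}T_i$
kills $Y^0$ and preserves $Y^\pm$ and their weight spaces. Moreover,
$\eps$ vanishes on commutators, and
$\varphi^-([T_i,x^-_{in}])=-2d_i\varphi^-(x^-_{i,n+1})=0$.

Put $X(z)=(\varphi\otimes\id)\R(z)\in z^{-1}Y\ser$, and apply
$\varphi\otimes\id$ to \eqref{E:T}. The four identities, together with
$(\eps\otimes\id)\R=1$, give
\[
-2d_i\,zX(z)+[T_i,X(z)]=-2d_i\hbar\,x_i^+ .
\]
Writing $X(z)=\sum_{n\geq0}X_nz^{-n-1}$, we obtain $X_0=\hbar x_i^+$ and
$2d_iX_{n+1}=[T_i,X_n]$. Thus $X_n=\hbar x_{in}^+$ for all $n$.

For $y\in Y'$, the value $\varphi(y)=\varphi(\delta_1(y))$ is divisible
by $\hbar$. So $f=-\hbar^{-1}\varphi|_{Y'}$ is an element of $\Yv$ of
degree $-1$, and
\[
\rho(f)=-\hbar^{-1}X(-z)=\sum_{n\geq0}(-1)^nx_{in}^+z^{-n-1}
=\Phi_z(x^+_{i,-1}).\qedhere
\]
\end{proof}

\subsection{The embedding}

\begin{proposition}\label{P:embed}
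There is a graded algebra homomorphism $\jmath:\Yv\to\DY$ with
$\Phi_z\circ\jmath=\rho$. Its reduction is an isomorphism of
$\Yv/\hbar\Yv$ onto $U(\mft_-)\subset U(\mft)$.
\end{proposition}

\begin{proof}
Call a pair $(f,a)\in\Yv\times\DY$ \emph{compatible} if $f$ and $a$ are
homogeneous of the same degree and $\rho(f)=\Phi_z(a)$. The maps $\rho$
and $\Phi_z$ are algebra homomorphisms, and both are $\g$-equivariant,
the latter because it fixes $\g$. So the set of compatible pairs is
closed under products, under the action of $\g$, and under $\C$-linear
combinations within each degree. The classes $\bar a$ of compatible pairs
are therefore the homogeneous elements of a graded, $\g$-stable, unital
subalgebra of $U(\mft)$.

By Lemma \ref{L:key}, this subalgebra contains $x_i^+t^{-1}$. It contains
$\g t^{-1}$ because $\g$ is simple. It then contains $U(\mft_-)$, because
$\g t^{-1}$ generates the Lie algebra $\mft_-$. Hence we can choose
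compatible pairs $(f_c,a_c)$ such that $\{\bar a_c\}$ is a basis of
$U(\mft_-)$.

By Lemma \ref{L:inj}, the elements
$\bar\rho(\bar f_c)=\bar\Phi_z(\bar a_c)$ are linearly independent. So
the $\bar f_c$ are linearly independent. Those of degree at least $-k$
lie in the span of $\{\bar y^b:\deg y_b\leq k\}$, and there are
$\sum_{j=0}^k\dim U(\mft_-)_{-j}$ of them. By Lemma \ref{L:bound}, they
form a basis of that span. As this holds for every $k$, the family
$\{f_c\}$ is a topological basis of $\Yv$.

Define a graded $\K$-linear map by $\jmath(f_c)=a_c$. Then
$\Phi_z\circ\jmath=\rho$, and the reduction of $\jmath$ sends a basis of
$\Yv/\hbar\Yv$ to a basis of $U(\mft_-)$. Finally, $\jmath$ is an algebra
homomorphism because $\rho$ is one and $\Phi_z$ is injective.
\end{proof}

\section{\texorpdfstring{$\DY$}{The Yangian double} as a quantum double}
\label{S:double}

\subsection{The restricted quantum double}\label{SS:double}
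The \emph{restricted quantum double} $D(\hY)$ is the graded topological
Hopf algebra whose underlying coalgebra is $\Yv\otimes\hY$ and whose
product obeys the following rules.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The maps $f\mapsto f\otimes1$ and $x\mapsto1\otimes x$
are algebra homomorphisms, and $(f\otimes1)(1\otimes x)=f\otimes x$.
\item\label{D2} For $x\in Y'$ and $f\in\Yv$, one has
$(1\otimes x)(f\otimes1)=f(S^{-1}(x_3)\,?\,x_1)\otimes x_2$.
\end{enumerate}
At most one $\K$-algebra structure obeys these rules. Indeed,
$\Yv\otimes\hY$ is torsion free, so by Lemma \ref{L:Hopf} the rule
\ref{D2} determines $(1\otimes x)(f\otimes1)$ for all $x\in Y$. By
continuity it does so for all $x\in\hY$. Existence will follow from
Theorem \ref{T:double}.

This is the Hopf algebra of \cite[\S8.2]{W2}. There it is presented as
the double cross product for the coadjoint actions
\[
x\rhd f=f(S^{-1}(x_2)\,?\,x_1),\qquad x\lhd f=f(S^{-1}(x_3)x_1)\,x_2 .
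\]
For $x\in Y'$, the antipode axiom reduces its cross relation
$(1\otimes x)(f\otimes 1)=(x_1\rhd f_1)\otimes(x_2\lhd f_2)$ to \ref{D2},
as in \cite[\S IX.4]{Ka}.

\subsection{The isomorphism}

\begin{theorem}\label{T:double}
There is a unique topological Hopf structure on $\DY$ satisfying
\eqref{E:intertwine}. It is graded, and
\[
\Upsilon:D(\hY)\to\DY,\qquad f\otimes x\mapsto\jmath(f)\,\imath(x),
\]
is an isomorphism of graded Hopf algebras.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{L:inj}.

The map $\Upsilon$ is graded. By Proposition \ref{P:embed}, its reduction
is the multiplication map $U(\mft_-)\otimes U(\mft_+)\to U(\mft)$, which
is bijective. So $\Upsilon$ is an isomorphism of graded modules. Use it
to transport the coalgebra structure of $\Yv\otimes\hY$ to a graded
coalgebra structure $(\dot\Delta,\dot\eps)$ on $\DY$. Also define a
graded linear map $\dot S$ by
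\[
\dot S(\jmath(f)\imath(x))=\imath(S(x))\,\jmath(S(f)).
\]
Let $a=\jmath(f)\imath(x)$, so that $\Phi_z(a)=\rho(f)\tau_z(x)$. By
\eqref{E:rhoHopf}, and because $\tau_z$ respects the Hopf structure,
\begin{align*}
\Phi_z^{(2)}(\dot\Delta(a))
&=\rho^{(2)}(\Delta(f))\cdot(\tau_z\otimes\tau_z)\Delta(x)
=\Delta(\Phi_z(a)),\\
\dot\eps(a)&=\eps(f)\eps(x)=\eps(\Phi_z(a)),\\
\Phi_z(\dot S(a))&=S(\tau_z(x))\,S(\rho(f))=S(\Phi_z(a)).
\end{align*}
Such elements $a$ span a dense submodule, so \eqref{E:intertwine} holds.
It follows that $\dot\eps$ is an algebra homomorphism. So is
$\dot\Delta$, since $\Phi_z^{(2)}$ is injective. Omitting $\imath$ and
$\jmath$ from the notation, we have
\[
\dot S(a_1)a_2=S(x_1)S(f_1)f_2x_2=\dot\eps(a),\qquad
a_1\dot S(a_2)=f_1x_1S(x_2)S(f_2)=\dot\eps(a).
\]
Thus $\DY$ is a graded Hopf algebra.

Finally, pull the product of $\DY$ back along $\Upsilon$. The resulting
product satisfies \ref{D1} because $\imath$ and $\jmath$ are algebra
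homomorphisms. It satisfies \ref{D2} because the injective map
$\Phi_z\circ\Upsilon$ sends the two sides of \ref{D2} to the two sides of
\eqref{E:rhocross}. Hence the Hopf structure pulled back to
$\Yv\otimes\hY$ is that of $D(\hY)$.
\end{proof}

\subsection{\texorpdfstring{$\DY$}{The Yangian double} as a quantization}
Equip $\mft$ with the cobracket
\[
\delta_\mft(p)=\Bigl[p(t)\otimes1+1\otimes p(s),\frac{\Omega}{t-s}\Bigr]
\in\g[t^{\pm1}]\otimes\g[s^{\pm1}].
\]
Recall that $Y$ quantizes its restriction to $\mft_+$ \cite{Dr1}.

\begin{corollary}\label{C:quant}
The Hopf structure of Theorem \ref{T:double} is the only one for which
$\imath$ and $\jmath$ are Hopf algebra embeddings. It makes $\DY$ a
graded quantization of $(\mft,\delta_\mft)$.
\end{corollary}

\begin{proof}
The first assertion holds because $\Upsilon$ is a Hopf isomorphism and
the images of $\imath$ and $\jmath$ generate $\DY$ topologically. Let
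$a\in\DY$ lift $p\in\mft$. The coefficients of $p(t+z)$ are primitive, so
$p$ is primitive by \eqref{E:intertwine} and Lemma \ref{L:inj}. Again by
\eqref{E:intertwine}, $\bar\Phi_z^{(2)}$ sends the class of
$\hbar^{-1}(\dot\Delta-\dot\Delta^{\op})(a)$ to $\delta_\mft(p(t+z))$.
This equals $\bar\Phi_z^{(2)}(\delta_\mft(p))$, since $t-s$ is unchanged
when both variables are shifted by $z$. Now apply Lemma \ref{L:inj}.
\end{proof}

\section{The universal \texorpdfstring{$R$}{R}-matrix}\label{S:R}

\subsection{The canonical element}
Identify $\hY$ and $\Yv$ with their images in $\DY$. Let $\Yv_{(n)}$ be
the closed span of the $y^b$ with $\deg y_b\geq n$. It consists of the
functionals vanishing in degrees less than $n$, and is thus an ideal. As
in \cite[\S9.1]{W2}, form the algebra
\[
\hY\,\widetilde\otimes\,\Yv
=\varprojlim_n\,(\hY\otimes\Yv)/(\hY\otimes\Yv_{(n)}).
\]
Its elements are the formal sums $\sum_ba_b\otimes y^b$ with $a_b\in\hY$.
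Such a sum corresponds to the linear map $Y'\to\hY$, $y_b\mapsto a_b$.
The \emph{universal $R$-matrix} of $\DY$ is the element corresponding to
the inclusion:
\[
\bR=\sum_by_b\otimes y^b .
\]
We have $\Phi_z(y^b)=\rho(y^b)=P_b$. So \eqref{E:P} shows that
$\Phi_z(\Yv_{(n)})\subset z^{-n}\hY\ser$. Hence $\Phi_w\otimes\Phi_z$
extends by continuity to an algebra homomorphism
\[
\Phi_w\otimes\Phi_z:\hY\,\widetilde\otimes\,\Yv\to
\hY^{\otimes2}[\![w]\!]\ser .
\]

\begin{theorem}\label{T:R}
One has $(\Phi_w\otimes\Phi_z)(\bR)=\R(w-z)$ in $Y^{\otimes2}[w]\ser$.
\end{theorem}

\begin{proof}
By \eqref{E:P} and \eqref{E:trans}, the left-hand side is
\[
\sum_b\tau_w(y_b)\otimes P_b=(\tau_w\otimes\id)\R(-z)=\R(w-z).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{T:main}.

\subsection{The factors of \texorpdfstring{$\bR$}{R}}
The remaining refinement in \cite{W2} is a statement about the Gauss
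decomposition, which we have not used so far. By \cite{GTLW},
$\R(z)=\R^+(z)\R^0(z)\R^-(z)$, where for $\chi\in\{+,0,-\}$
\[
\R^\chi(z)\in(Y^\chi\otimes Y)\ser,\qquad(\eps\otimes\id)\R^\chi(z)=1 .
\]
Let $\pi^\chi:Y\to Y^\chi$ apply $\eps$ to the other two factors of
$Y^+\otimes Y^0\otimes Y^-$. As in \cite[\S9.3]{W2}, let
$\bR^\chi=\sum_b\pi^\chi(y_b)\otimes y^b$ be the tensor corresponding to
$\pi^\chi|_{Y'}$.

\begin{corollary}\label{C:Gauss}
One has $(\Phi_w\otimes\Phi_z)(\bR^\chi)=\R^\chi(w-z)$ for each $\chi$,
and $\bR=\bR^+\bR^0\bR^-$.
\end{corollary}

\begin{proof}
The map $\pi^\chi$ commutes with $\tau_w$, and
$(\pi^\chi\otimes\id)\R(z)=\R^\chi(z)$. So the first assertion follows by
applying $\pi^\chi\otimes\id$ to Theorem \ref{T:R}.

For the second, it suffices to show that $\Phi_w\otimes\Phi_z$ is
injective. Suppose it kills $\sum_ba_b\otimes y^b\neq0$. After dividing
by a power of $\hbar$, we may assume that some $\bar a_b$ is nonzero.
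Setting $w=0$ and $\hbar=0$ gives $\sum_b\bar a_b\otimes\bar P_b=0$.
Separate this identity according to the degree of the second tensor
factor plus the exponent of $z$. For each $k$, we find that the finite
sum $\sum_{\deg y_b=k}\bar a_b\otimes\bar P_b$ vanishes. But the
$\bar P_b$ are linearly independent, by Proposition \ref{P:embed} and
Lemma \ref{L:inj}. This is a contradiction.
\end{proof}

\appendix

\section{The homogeneous form of Drinfeld's theorem}\label{S:app}

Let $\mathsf Y=Y/(\hbar-1)Y$. The following theorem is due to Drinfeld
\cite[Thm.~3]{Dr1}. A complete proof is given in \cite{GTLW}, and we
follow the conventions of \S1.1 there.

\begin{theorem}\label{T:Dr}
There is a unique series in $1+z^{-1}\mathsf Y^{\otimes2}\ser$ satisfying
\eqref{E:int} for all $x\in\mathsf Y$, and \eqref{E:cab}. It also
satisfies \eqref{E:trans}.
\end{theorem}

Setting $\hbar=1$ maps each graded component of
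$Y^{\otimes n}[\hbar^{-1}]$ bijectively onto $\mathsf Y^{\otimes n}$. Let
$\R_k\in Y^{\otimes2}[\hbar^{-1}]$ be the lift of degree $k$ of the
coefficient of $z^{-k}$ in Drinfeld's series. Then
$\R(z)=\sum_{k\geq0}\R_kz^{-k}$ is the series used in \cite{W2}. For
homogeneous $x$, the identities \eqref{E:int}--\eqref{E:trans} are
homogeneous and hold at $\hbar=1$. They therefore hold for $\R(z)$, and
so do their special cases \eqref{E:ginv} and \eqref{E:T}.

It remains to check \eqref{E:deg}. This is part of
\cite[Thm.~7.4]{GTLW}, but it also follows directly from the identities.

\begin{lemma}
One has $\R_k\in\hbar Y^{\otimes2}$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Suppose that $k\geq1$ is the least index for which this fails. Then there
is $m\geq0$ such that $u=\hbar^m\R_k$ lies in $Y^{\otimes2}$ and
$\bar u\neq0$. By \eqref{E:cab},
\[
(\Delta\otimes\id)\R_k-(\R_k)_{13}-(\R_k)_{23}
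=\sum_{0<j<k}(\R_j)_{13}(\R_{k-j})_{23}\in\hbar Y^{\otimes3}.
\]
So $\bar u$ is primitive in its first factor, and likewise in its second.
Thus $\bar u\in\g[t]\otimes\g[s]$. It is $\g$-invariant by
\eqref{E:ginv}, so $\bar u=q(t,s)\,\Omega$ for a nonzero polynomial $q$.
On the other hand, the coefficient of $z^{1-k}$ in \eqref{E:T} reads
\[
[h_i\otimes1,\R_k]=-[T_i\otimes1+1\otimes T_i,\R_{k-1}]
+\hbar(\R_{k-1}r_i-r_i^{21}\R_{k-1}).
\]
The right-hand side lies in $\hbar Y^{\otimes2}$, because $\R_{k-1}$
either equals $1$ or lies in $\hbar Y^{\otimes2}$. Hence
$q(t,s)[h_i\otimes1,\Omega]=0$. This is impossible, since
$[h_i\otimes1,\Omega]=r_i-r_i^{21}\neq0$.
\end{proof}

\end{document}
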